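\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\bdy}{\partial}
\newcommand{\cut}{\backslash\backslash}
\newcommand{\guts}{\operatorname{guts}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\wt}{\operatorname{wt}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}
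\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{Guts, cusp volume, and the colored Jones polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The guts of an essential surface are known to bound the volume of a hyperbolic knot complement. We show that they also constrain its maximal cusp. For every quasifuchsian spanning surface, we prove an inequality relating the length of its boundary, its Euler characteristic, its guts, and the cusp area. For adequate knots, this bounds the cusp volume from below in terms of the guts of the two state surfaces and the Turaev genus. When all two-edge loops of the diagram come from twist regions, two coefficients of the Jones polynomial determine the cusp volume up to a universal factor. This extends a theorem of Lackenby and Purcell on alternating knots. We also prove the Cabling Conjecture for adequate knots whose guts exceed twice the Turaev genus by a universal constant.
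\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Which parts of the geometry of a knot complement can be read from its quantum invariants? Most work on this question concerns volume. Here we study the maximal cusp, which governs the lengths of slopes and hence the outcome of Dehn surgery. We first review earlier work, and then state our results.

\subsection{History and motivation}

Lackenby estimated the volume of an alternating link by computing the guts of its checkerboard surfaces \cite{lackenby:volume}, and Dasbach and Lin expressed the answer through coefficients of the colored Jones polynomial \cite{dasbach-lin}. Futer, Kalfagianni, and Purcell carried this program beyond alternating links \cite{fkp:guts}. They computed the guts of the state surface of any semi-adequate diagram, in terms of a stable Jones coefficient and a correction term. The theorem of Agol, Storm, and Thurston \cite{ast} then turns guts into volume.

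Volume does not control the cusp from below: there are knots with arbitrarily small cusp density \cite{eudave-luecke}. Lower bounds on cusp area have therefore needed separate arguments. They are known for two-bridge knots \cite{fkp:farey}, and for fibered manifolds in terms of the monodromy \cite{futer-schleimer}. The result closest to ours is due to Lackenby and Purcell, who proved that the cusp area of an alternating knot is comparable to its twist number \cite{lackenby-purcell}. Bavier extended it to certain alternating diagrams on surfaces \cite{bavier}. These proofs use immersed ``twisted'' checkerboard surfaces, built from the alternating diagram. For adequate knots, Burton and Kalfagianni gave upper bounds on cusp volume \cite{burton-kalfagianni}.

Our aim is a lower bound that depends only on the guts of a pair of surfaces, so that the computations of \cite{fkp:guts} yield cusp area as well as volume.

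\subsection{Guts and cusp area}

Let $K\subset S^3$ be a hyperbolic knot, with exterior $X$. We write $\A(K)$ for the area of the boundary of its maximal cusp; this is twice the cusp volume. The Euclidean length of a slope on this torus is denoted $\ell(\cdot)$, and $\mu$ is the meridian.

A spanning surface $S$ need not be orientable. It is \emph{essential} if the frontier of its regular neighborhood is incompressible and boundary-incompressible. Essential annuli then split $X\cut S$ into $I$--bundles, solid tori, and the \emph{guts}. We set
\[
g(S)=-\chi(\guts(X\cut S))\ \geq\ 0 ,
\]
and write $b(S)\in\ZZ$ for the boundary slope of $S$. Our main result is the following.

\begin{named}{Theorem \ref{thm:main}}
For each $\epsilon\in(0,1)$ there is a constant $C_\epsilon$ such that every quasifuchsian spanning surface $S$ of a hyperbolic knot $K$ satisfies
\[
\frac{\ell(\bdy S)}{\ell(\mu)}\ \leq\ 2\,|\chi(S)|-2(1-\epsilon)\,g(S)+C_\epsilon\,\A(K).
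\]
\end{named}

This should be compared with the inequality $\ell(\bdy S)\leq 6|\chi(S)|$ of Agol and Lackenby \cite{agol,lackenby:word}. The coefficient $2$ of $|\chi(S)|$ is optimal (Remark \ref{rem:sharp}). Its exact value is what makes the applications possible: when the theorem is applied to the two state surfaces of a diagram, the crossing number cancels.

\subsection{Cusp volume and colored Jones polynomials}

Let $D$ be a knot diagram with $c$ crossings. The all--$A$ state graph $\GG_A$ has one vertex for each of the $v_A$ circles of the all--$A$ resolution, and one edge for each crossing. It is a spine of the state surface $S_A$. Identifying edges with the same endpoints gives the reduced graph $\GG'_A$. The same notation is used for $B$. The diagram is \emph{adequate} if neither state graph has a loop edge. In that case $S_A$ and $S_B$ are essential \cite{ozawa}, and the second and penultimate coefficients of the colored Jones polynomials have absolute values
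\[
\beta_K=1-\chi(\GG'_B),\qquad \beta'_K=1-\chi(\GG'_A),
\]
independent of the color \cite{dasbach-lin}. The \emph{Turaev genus} $g_T$ is defined by $2g_T=c+2-v_A-v_B$. It vanishes for alternating diagrams, and for adequate diagrams it is determined by the degrees of the colored Jones polynomials; see \cite{kalfagianni}.

Put $G(D)=g(S_A)+g(S_B)$. If $\beta_K\beta'_K\neq0$, then \cite[Theorem 5.14]{fkp:guts} says that
\begin{equation}\label{eq:guts}
G(D)=\beta_K+\beta'_K-2-\|E_c^A\|-\|E_c^B\|,
\end{equation}
where the last two terms count the complex essential product disks of the two surfaces.

\begin{named}{Theorem \ref{thm:adequate}}
Let $D$ be an adequate diagram of a hyperbolic knot $K$ with $\beta_K\beta'_K\neq 0$. Then, for each $\epsilon\in(0,1)$,
\[
C_\epsilon\,\A(K)\ \geq\ (1-\epsilon)\,G(D)-2g_T+2 .
\]
\end{named}

The correction terms in \eqref{eq:guts} often vanish. A \emph{twist region} is a maximal string of bigons, or a crossing that meets no bigon, and $t(D)$ is the number of twist regions. In one of the two state graphs, the crossings of a twist region give parallel edges; this is its \emph{short resolution}. We say that $D$ satisfies the \emph{two-edge loop condition} if, in both $\GG_A$ and $\GG_B$, any two edges with the same endpoints belong to the short resolution of one twist region. Prime, twist-reduced alternating diagrams have this property.

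\begin{named}{Theorem \ref{thm:two-sided}}
There is a universal constant $C$ such that, if a hyperbolic knot $K$ has an adequate diagram satisfying the two-edge loop condition, then
\[
C^{-1}(\beta_K+\beta'_K)\ \leq\ \A(K)\ \leq\ 2\vol(S^3\smallsetminus K)\ \leq\ C\,(\beta_K+\beta'_K).
\]
In particular, the cusp densities of these knots are bounded away from zero. If $\beta_K+\beta'_K>36\,C$, then every non-trivial surgery on $K$ is hyperbolic.
\end{named}

No bound is imposed here on the Turaev genus, or on the number of crossings in a twist region. For alternating knots, we recover the theorem of Lackenby and Purcell, without their explicit constant.

\subsection{Dehn surgery}

The Cabling Conjecture asserts that only cable knots, including torus knots, have reducible surgeries. Menasco and Thistlethwaite proved it for alternating knots \cite{menasco-thist}, and \cite[Problem 10.9]{fkp:guts} asks for a proof for all semi-adequate knots. The combinatorial half of our argument gives the following.

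\begin{named}{Theorem \ref{thm:slopes}}
There is a universal constant $C_0$ with the following property. Let $S$ be an essential spanning surface of a hyperbolic knot $K$. If $r\in\ZZ$ and $r$--surgery on $K$ is reducible or toroidal, then
\[
|r-b(S)|\ \leq\ 2\,|\chi(S)|-2\,g(S)+C_0 .
\]
\end{named}

\begin{named}{Corollary \ref{cor:cabling}}
The Cabling Conjecture holds for every knot with an adequate diagram $D$ such that $G(D)\geq 2g_T+C_0$.
\end{named}

Bounds that are linear in $|\chi(S)|$ were previously obtained from characteristic subsurfaces \cite{bcsz} and from degeneracy slopes \cite{ichihara}. The new feature is that the guts make no contribution. Corollary \ref{cor:cabling} solves only part of \cite[Problem 10.9]{fkp:guts}; see Section \ref{sec:questions}.

\subsection{Organization}

In Section \ref{sec:sliding}, we define a map that slides an arc of $S$ across the $I$--bundle of $X\cut S$ and back onto $S$. Such maps were used by Cooper and Long \cite{cooper-long} and in \cite{bcsz}. In Section \ref{sec:faces}, we show that a nearly invariant system of disjoint arcs must fill a large subsurface. This produces the coefficient $2$, and proves Theorem \ref{thm:slopes}.

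In Section \ref{sec:domains}, we study the domains of discontinuity of consecutive lifts of $S$. These are nested, and the cusp area bounds the total failure of the inclusion to be an isometry along the cusp. In Section \ref{sec:length}, we use this fact to build a nearly invariant system of short arcs, and prove Theorem \ref{thm:main}. The applications are in Section \ref{sec:applications}. The idea of combining short arcs with the difference between two boundary slopes comes from \cite{lackenby-purcell}. Section \ref{sec:questions} lists what remains open.

\section{Sliding arcs across the $I$--bundle}\label{sec:sliding}

Throughout, $S$ is an essential spanning surface of a hyperbolic knot, and $\Gamma=\pi_1(X)$ acts on $\HH^3$. Let $F$ be the frontier of a regular neighborhood of $S$. This is an oriented, possibly disconnected surface with two boundary circles, and $\chi(F)=2\chi(S)$.

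As in \cite{fkp:guts}, we decompose $M=X\cut S$ along annuli disjoint from the parabolic annulus $M\cap\bdy X$. Let $W\subset F$ be the horizontal boundary of the $I$--bundle pieces. Since $\chi(M)=\chi(S)$, we have
\[
\chi(W)=-2w,\qquad\text{where}\quad w=|\chi(S)|-g(S).
\]

\begin{define}\label{def:slide}
A \emph{sheet} is a lift $P$ of $S$ to $\HH^3$, together with a transverse orientation. We identify it with the universal cover of a component of $F$. The \emph{cusps} of $P$ are the parabolic points that correspond to its boundary lines. An \emph{arc} is a proper homotopy class of essential paths in $F$; equivalently, it is the $\Gamma$--orbit of a sheet with a pair of distinct cusps $p,q$. An arc has two \emph{ends}, which are exchanged by an involution $\iota$.

For a cusp $p$ of $P$, let $P^p$ be the next sheet at $p$ on the positive side of $P$. It is the image of $P$ under a meridian fixing $p$. The arc $(P;p,q)$ \emph{slides} if $P^p=P^q$. In this case, we define $\phi(P;p,q)=(P^p;p,q)$. We also let $\phi$ act on ends.
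\end{define}

An \emph{arc system} is a finite collection of distinct arcs, realized by disjoint embedded paths.

\begin{lemma}[Sliding lemma]\label{lemma:sliding}
The partial map $\phi$ has the following properties.
\begin{enumerate}
\item\label{i:order} It is injective, takes the ends on each circle of $\bdy F$ to ends on the same circle, and preserves the order of ends along each lifted boundary line.
\item\label{i:periodic} It has no periodic ends.
\item\label{i:window} Let $\cA$ be an arc system in which all but $B$ arcs slide, and let $d$ be the number of disk components of $F\cut\cA$. Then $|\cA|-d\leq 2w+B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $(P;p,q)$ slides. Then $P$ and $P^p$ lie in the boundary of one lift of $M$. The paths from $p$ to $q$ in these two sheets, together with two paths across lifts of the parabolic annulus, bound an essential singular square in that lift. By the enclosing property of the characteristic submanifold \cite{jaco-shalen,johannson}, this square is homotopic to a vertical square in an $I$--bundle piece. Thus the arc is homotopic into $W$, and $\phi$ is induced by the bundle involution of $W$ followed by the covering involution of $F\to S$. Each of these reverses orientation and exchanges the two circles of $\bdy F$. This gives \eqref{i:order}.

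A periodic end would give an element of $\Gamma$ that fixes $p$ and $q$ and moves $P$. But only the identity fixes two parabolic points. This gives \eqref{i:periodic}.

For \eqref{i:window}, first suppose $B=0$. Let $Y$ be the union of a neighborhood of $\bdy F\cup\cA$ with the disk components of its complement. Then $Y$ is an incompressible subsurface, isotopic into the union of $W$ and a collar of $\bdy F$. So $|\cA|-d=-\chi(Y)\leq 2w$. Each additional arc raises $|\cA|-d$ by at most one.
\end{proof}

\section{Counting faces}\label{sec:faces}

In this section, we consider an arc system whose ends are moved one step along $\bdy F$ by $\phi$, with few exceptions. We will see that each step accounts for at least half a unit of Euler characteristic. The argument is purely combinatorial.

Let $\cA$ be an arc system. For an end $e$, let $n(e)$ be the next end along $\bdy F$. Here we follow the boundary orientation on both circles, or its reverse on both. The cycles of $\tau=n\iota$ are the \emph{faces} of $\cA$; they run around the boundary components of $F\cut\cA$. We identify an end with the \emph{side} of a face that starts at that end. Consecutive sides are joined by a \emph{corner}, which is an interval of $\bdy F$. A \emph{disk face} is one that bounds a disk component, and it has at least three sides.

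\begin{define}\label{def:marking}
Let $m,B\geq 1$. A \emph{marking of type $(m,B)$} is a set of ends, containing at least one end of every arc of $\cA$, such that all but $B$ ends $e$ satisfy the following.
\begin{enumerate}
\item[(i)] $\phi(e)$ is defined and is an end of $\cA$. It is marked if and only if $e$ is.
\item[(ii)] If $e$ is marked, then $\phi(e)$ is the next marked end after $e$, and fewer than $m$ ends lie between them.
\end{enumerate}
The interval of $\bdy F$ from such a marked end $e$ to $\phi(e)$ is called a \emph{turn}.
\end{define}

If some sides are deleted, the faces break into \emph{pieces}: whole faces, and strings of consecutive sides. A piece $Z$ with $|Z|$ sides has \emph{weight} $\wt(Z)=|Z|-2$ if it is a whole disk face, and $\wt(Z)=|Z|-1$ otherwise.

\begin{prop}[Face count]\label{prop:faces}
Suppose $\cA$ has a marking of type $(m,B)$, with $N$ marked ends. Then one can delete $O_m(B)$ sides, and designate some of the resulting strings as \emph{spirals}, so that the following hold.
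\begin{enumerate}
\item\label{i:weight} Call a piece \emph{large} if it has at least $56$ sides and is not a spiral. Then
\[
\sum_Z\wt(Z)\ \geq\ N+\frac1{80}\sum_{Z\ \mathrm{large}}|Z|-O_m(B).
\]
\item\label{i:spiral} Every corner of a spiral lies in a turn. Each spiral has an integer $j$, with $0<|j|\leq18$, such that $\tau^6e=\phi^je$ for all its sides $e$. Moreover, for $|i|\leq18$, the end $\phi^ie$ belongs to $\cA$, and $\phi$ commutes with $n$ there.
\end{enumerate}
\end{prop}

\begin{proof}
Replace each arc that has two marked ends by two parallel copies. Mark one end of each copy, so that in both pairs of ends the unmarked one comes first. This creates some bigon disk faces, of weight zero, and does not change the other faces. The map $\phi$ extends to the new system in the obvious way. There are now $N$ arcs, each with a marked \emph{tail} and an unmarked \emph{head}. A side goes \emph{down} if it starts at a tail, and \emph{up} otherwise.

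Since $\phi$ is injective and preserves order, there are only $O(B)$ ends at which (i) or (ii) fails, or $\phi^{-1}$ is not defined within $\cA$, or $\phi$ fails to commute with $n$. Delete every side that can be reached from one of these ends by a word of length at most $1000m$ in $\phi^{\pm1},n^{\pm1},\iota$. This removes $O_m(B)$ sides. Each computation below uses a shorter word, based at an undeleted side, so $\phi$ commutes with all the operations involved.

The turn of an arc $a$ is the turn that starts at its tail. If the head of $a$ lies in the turn of $b$, write $s(a)=b$. Consecutive sides of a face obey these rules:
\begin{equation}\label{eq:rules}
\begin{array}{ll@{\qquad}ll}
\text{down $a$, down $b$:} & b=\phi s(a); &
\text{down $a$, up $b$:} & s(b)=s(a);\\
\text{up $a$, up $b$:} & s(b)=a; &
\text{up $a$, down $b$:} & b=\phi a .
\end{array}
\end{equation}
In the second rule, either side is defined if the other is.

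Call $a$ a \emph{core} arc if $s^6(a)=\phi^ia$ for some $|i|\leq12$. This property is invariant under $\phi^{\pm1}$, and passes from $a$ to $s(a)$. The turn of such an arc contains the head of the core arc $\phi^{-i}s^5(a)$. It contains no other core head. Indeed, two core arcs with the same image under $s$ differ by a power of $\phi$, and this power is zero by Lemma \ref{lemma:sliding}\eqref{i:periodic}.

Call a whole face \emph{special} if at most three of its sides are non-core.

\smallskip
\textbf{Claim 1:} A one-sided face and a new bigon have only core sides. A three-sided face has at least one core side.

If a face has $k\leq3$ sides and they all go down, then $s^k=\phi^{-k}$ on its arcs. If they all go up, then $s^k$ is the identity on its arcs. This covers one-sided faces and the new bigons. The remaining triangles go up some arc $b$, down $\phi b$, and then along an arc $a$. If the last side goes down, \eqref{eq:rules} gives $s(a)=s(b)=\phi^{-2}a$. If it goes up, we get $s(b)=a$ and $s(a)=s(\phi b)=\phi a$. Either way, $a$ is core.

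\smallskip
\textbf{Claim 2:} The two sides of a core arc cannot both lie on special faces.

Suppose a special face with a core side goes up a non-core arc $b$. It must then go down $\phi b$ at once. Otherwise, by \eqref{eq:rules}, the next three sides would also be non-core. Such a two-step excursion passes the head of $b$, and moves the face forward by one turn.

Now let $s^6(a)=\phi^ia$, and suppose both sides of $a$ are on special faces. After going down a core arc $b$, a special face makes one excursion for each later head in the turn of $s(b)$. It then goes down $\phi^ks(b)$ for some $k\geq1$. So, six core sides after going down $a$, it goes down $\phi^{i+k_1}a$ with $k_1\geq6$. After going up a core arc, a special face makes one excursion for each head preceding the core head in its turn, and then goes up a core arc. So, six core sides after going up $a$, it goes up $\phi^{-i+k_2}a$ with $k_2\geq0$.

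The two exponents have positive sum, so one of them is non-zero. That power of $\phi$ commutes with $\tau$ along the corresponding face, hence permutes its sides. This contradicts Lemma \ref{lemma:sliding}\eqref{i:periodic}, and proves the claim.

\smallskip
Give each arc a charge of $1/2$. A non-core arc sends $1/4$ to the piece on each of its sides. A core arc sends $1/2$ to the special face beside it, if there is one. By Claim 2, at most $N/2$ is sent in total.

Every whole disk face receives at least $1$. This is clear if it is not special. If it is special, Claim 1 shows that it has two core sides, or one core side and at least two others. Similarly, every other whole face receives at least $1/2$. A piece with $k\geq5$ non-core sides receives at least $k/4\geq1+k/20$. Let $d$ and $h$ count the whole disk faces and the other whole faces, and let $k_*$ count the non-core sides on pieces that have at least five of them. Then $d+h/2+k_*/20\leq N/2$. There are $O_m(B)$ strings, so
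\begin{equation}\label{eq:weight}
\sum_Z\wt(Z)\ \geq\ 2N-2d-h-O_m(B)\ \geq\ N+\frac{k_*}{10}-O_m(B).
\end{equation}

Finally, declare a piece to be a spiral if it contains seven distinct consecutive core sides. The turn of a core arc has exactly one core head, so these sides all go down or all go up. By \eqref{eq:rules}, the first of them satisfies $\tau^6e=\phi^je$, with $0<|j|\leq18$. Since $\phi$ commutes with $\tau$, this identity spreads along the whole piece. Hence the piece is a string of core sides, and \eqref{i:spiral} holds. A large piece has at least $\lfloor |Z|/7\rfloor\geq|Z|/8\geq5$ non-core sides. Thus \eqref{eq:weight} implies \eqref{i:weight}.
\end{proof}

\begin{corollary}\label{cor:count}
In the setting of Proposition \ref{prop:faces}, we have $N\leq4w+O_m(B)$.
\end{corollary}

\begin{proof}
Let $d$ be the number of disk faces of $\cA$. All but $O_m(B)$ of them survive as pieces. Hence the total weight is at most $2|\cA|-2d+O_m(B)$. Now apply Lemma \ref{lemma:sliding}\eqref{i:window}.
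\end{proof}

Our first source of markings is the intersection of $S$ with a surface of small genus.

\begin{theorem}\label{thm:slopes}
There is a universal constant $C_0$ with the following property. Let $S$ be an essential spanning surface of a hyperbolic knot $K$. If $r\in\ZZ$ and $r$--surgery on $K$ is reducible or toroidal, then $|r-b(S)|\leq2|\chi(S)|-2g(S)+C_0$.
\end{theorem}

\begin{proof}
Let $\Delta=|r-b(S)|$, which we may assume is large. Take an essential sphere in the surgered manifold, or an essential torus if there is no such sphere, meeting the surgery core as few times as possible. It gives an essential surface $\Sigma\subset X$ of slope $r$, with $0<-\chi(\Sigma)\leq|\bdy\Sigma|$. Isotope $\Sigma$ so that $\bdy\Sigma$ meets $\bdy S$ minimally, and every component of $\Sigma\cap S$ is essential in both surfaces.

The arcs of $\Sigma\cap S$ fall into at most $3|\bdy\Sigma|$ parallel families in $\Sigma$. Hence some component $\omega$ of $\bdy\Sigma$ meets at most six ends of families. Mark the $2\Delta$ points of $\omega\cap\bdy F$, and consider the arcs of $\Sigma\cap F$ with a marked end.

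Start at a marked end $e$, and follow $\omega$ across the parabolic annulus and then across the neighborhood of $S$. We arrive at a marked end $e^+$ on the same circle. Because $r$ is an integer, $e^+$ is adjacent to $e$ among the marked ends. Its direction from $e$, relative to the boundary orientation of $F$, depends only on the sign of $r-b(S)$. For all but $12$ choices of $e$, the segment of $\omega$ in $M$ borders a rectangle of $\Sigma\cap M$, and then $\phi(e)=e^+$.

Now identify the arcs that are parallel in $F$. Since $\phi(e)\neq e$, at least $2\Delta-12$ distinct marked ends remain. The unmarked ends lie on at most six components of $\bdy\Sigma$, each of which meets a turn once. So we have a marking of type $(7,O(1))$. By Corollary \ref{cor:count}, $2\Delta\leq4w+O(1)$.
\end{proof}

\section{Nested domains of discontinuity}\label{sec:domains}

In this section and the next, $S$ is quasifuchsian. We give $F$ the hyperbolic metric of the conformal boundary, and show that its short arcs slide almost isometrically, except where a certain harmonic function is large. The classical function theory that we use can be found in \cite{garnett-marshall}.

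Write $\A=\A(K)$ and $L=\ell(\bdy S)$. Every slope on a maximal cusp has length at least $1$, so $\A\geq\sqrt3/2$. Also, $\ell(\mu)\leq6$ by \cite{agol,lackenby:word}.

\subsection{Coordinates at a cusp}

The limit set of a sheet $P$ is a Jordan curve. Let $\Omega_P$ be its complementary domain on the positive side of $P$, with the Poincar\'e metric. The quotient of the disjoint union of these domains by $\Gamma$ is a hyperbolic structure on the interior of $F$, of area $4\pi|\chi(S)|$. Arcs will be represented by geodesics in this structure.

As $p$ runs over the cusps of $P$, the sheets $P^p$ all bound the lift of $M$ on the positive side of $P$, and they point out of that lift. Therefore,
\begin{equation}\label{eq:nested}
\Omega_{P^p}\subset\Omega_P,\qquad\text{and}\qquad
\Omega_{P^p}\cap\Omega_{P^q}=\emptyset\ \text{ unless }\ P^p=P^q .
\end{equation}

Place a cusp $p$ of $P$ at $\infty$, with its maximal horoball at height $1$. Rotate so that $\bdy S$ acts as translation by $L$, and $\Omega_P$ contains an upper half-plane. Then $P^p=P+v$, where $|v|=\ell(\mu)$ and $\Im v=\A/L$. Reversing the transverse orientation of $P$ gives the same $v$, after a rotation by $\pi$.

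If $\Im v>1/2$, then $L<2\A$ and Theorem \ref{thm:main} is immediate. So assume $\Im v\leq1/2$. After mirroring $K$ if necessary,
\[
\nu:=\Re v\ \in\ [\sqrt3/2,\,6].
\]

Let $f$ be a conformal map from the upper half-plane $\HH^2$ onto $\Omega_P$, commuting with translation by $L$. We choose one such map for each circle of $\bdy F$, and transport it by $\Gamma$. A point $z\in\Omega_P$ then has a coordinate $x_p(z)+iy_p(z)=f^{-1}(z)$ for each cusp $p$. We call $y_p$ the \emph{height}. We view $x_p$ as a point of $\cC$, the union of two copies of $\RR/L\ZZ$, one for each circle of $\bdy F$.

The \emph{foot} of an arc $pq$ at $p$ is the constant value of $x_p$ along it. Its \emph{lambda length} \cite{penner} is $\lambda(p,q)=e^{d/2}$, where $d$ is the signed distance between the horocycles $y_p=1$ and $y_q=1$. Suppose the rays from $z$ to $p$ and $q$ meet at angle $\theta$. Then
\begin{equation}\label{eq:lambda}
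\lambda(p,q)=\frac{\sin(\theta/2)}{\sqrt{y_p(z)\,y_q(z)}},
\end{equation}
and the foot of $pq$ at $p$ is at distance $y_p(z)\cot(\theta/2)$ from $x_p(z)$. The feet of $pq$ and $pq'$ at $p$ differ by $\lambda(q,q')/\bigl(\lambda(p,q)\lambda(p,q')\bigr)$.

\subsection{The defect}

In these coordinates, the inclusion $\Omega_{P^p}\subset\Omega_P$ is the map
\[
h(z)=f^{-1}(f(z)+v)=z+\nu+\xi(z),
\]
where $\xi$ is $L$--periodic and tends to $i\A/L$ as $\Im z\to\infty$. The map $h$ descends to a self-map of the unit disk fixing $0$. By the Schwarz lemma, $\xi$ takes values in $\HH^2$. Define harmonic functions $u$ and $\psi$ by
\[
u+i\psi=\frac{\xi}{1-i\xi}=\frac{\Re\xi+i\,(\Im\xi+|\xi|^2)}{1+2\Im\xi+|\xi|^2}.
\]
We call $\psi$ the \emph{defect}. For $z\in\Omega_P$, we write $\psi_p(z)=\psi(f^{-1}(z))$. For $x\in\cC$, we abbreviate $u(x)=u(x+i)$ and $\psi(x)=\psi(x+i)$.

\begin{lemma}[Defect lemma]\label{lemma:defect}
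We have $\psi>0$ and $|u|\leq1/2$. In addition:
\begin{enumerate}
\item\label{i:mean} For every $y>0$, $\int_0^Lu(x+iy)\,dx=0$ and $\int_0^L\psi(x+iy)\,dx\leq\A$.
\item\label{i:harnack} If $d(z,z')\leq R$, then $\psi(z')\leq e^R\psi(z)$.
\item\label{i:small} If $\psi(z)<1/2$, then $\Im\xi+|\xi|^2\leq4\psi$ and $|u-\Re\xi|\leq2\psi$ at $z$. Moreover, for $d(z,z')\leq R$,
\[
|\xi(z')-\xi(z)|+|\xi'(z')|\Im z'=O_R(\psi(z)).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The function $u+i\psi$ is bounded, periodic, and holomorphic. So its mean on a horizontal line is its limit at $i\infty$, namely $i\A/(L+\A)$. This gives \eqref{i:mean}, while \eqref{i:harnack} is Harnack's inequality. The condition $\psi<1/2$ is equivalent to $|\xi|<1$, and the first two estimates in \eqref{i:small} follow from the formula. The last is the Schwarz--Pick lemma for $\xi\colon\HH^2\to\HH^2$.
\end{proof}

The next lemma transfers the embeddedness of the maximal cusp to the surface $F$.

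\begin{lemma}[Separation]\label{lemma:separation}
Let $z\in\Omega_P$ satisfy $y_p(z)\geq100$ and $\psi_p(z)\leq1/100$.
\begin{enumerate}
\item\label{i:one-cusp} No other cusp of $P$ satisfies these two inequalities at $z$.
\item\label{i:rigid} There is a universal $\epsilon_0>0$ such that the following holds when $y_p(z)=100$. If $\gamma\in\Gamma$ maps $\Omega_P$ into itself, and moves every point of the unit ball about $z$ by less than $\epsilon_0$, then $\gamma=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\zeta=f^{-1}(z)$. By Lemma \ref{lemma:defect}, $|\xi(\zeta)|\leq1/5$, so $0.66\leq|h(\zeta)-\zeta|\leq6.2$. We also have $|f(h(\zeta))-f(\zeta)|=|v|\in[1,6]$. The map $f$ is univalent on the disk of radius $100$ about $\zeta$. Thus Koebe's distortion theorem gives $1/8\leq|f'(\zeta)|\leq11$, and the one-quarter theorem shows that $\Omega_P$ contains the Euclidean disk of radius $3$ about $z$.

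Suppose the same holds for a cusp $q\neq p$. The maximal horoball at $q$ has diameter at most $1$. So the change between the two normalizations has the form $z'=p'+k/(z-q)$, where $|k|\leq1$ and $p'$ is the new position of $p$. This is incompatible with $|z-q|\geq3$ and $|z'-p'|\geq3$, proving \eqref{i:one-cusp}.

For \eqref{i:rigid}, choose $\epsilon_0$ so small that the hypothesis forces $|\gamma(z)-z|<1$ and $|\gamma'(z)|>1/2$. If $\gamma$ does not fix $\infty$, then its pole lies outside $\Omega_P$, and the preceding formula gives $|\gamma'(z)|\leq1/9$. Hence $\gamma$ is a translation of length less than $1$, and is trivial.
\end{proof}

\begin{lemma}[Packing]\label{lemma:packing}
For each $R\geq1$ there is $\kappa=\kappa(R)>0$ with the following property. Let $p\neq q$ be cusps of $P$. Suppose that $y_p,y_q\geq1/R$ and $\psi_p,\psi_q\leq\kappa$ at a point $z$. Then $y_p(z),y_q(z)\leq1/\kappa$, we have $\kappa\leq\lambda(p,q)\leq R$, and the feet of $pq$ lie within $1/\kappa$ of $x_p(z)$ and $x_q(z)$.
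\end{lemma}

\begin{proof}
Move from $z$ toward $p$ by distance $\log(200R)$. At the new point, $y_p\geq200$. If $\kappa$ is small, both defects are still at most $1/100$. By Lemma \ref{lemma:separation}, $y_q<100$ there. This bounds $y_q(z)$ from above. It also bounds the angle between $p$ and $q$ at $z$ from below, since moving the same distance directly toward $q$ would give $y_q\geq200$. Now exchange $p$ and $q$, and apply \eqref{eq:lambda} and the formula for the feet.
\end{proof}

\begin{lemma}[Short arcs slide]\label{lemma:short}
Fix $R\geq1$. Let $a$ be an arc with $1/R\leq\lambda(a)\leq R$ and feet $x,x'$, and put $\psi_a=\psi(x)+\psi(x')$. If $\psi_a$ is small enough in terms of $R$, then $a$ slides, and
\[
\log\lambda(\phi a)=\log\lambda(a)+O_R(\psi_a).
\]
The foot $x$ moves to $x-\nu-u(x)+O_R(\psi_a)$, and similarly for $x'$. Finally, consider a ball of any fixed radius about the midpoint of a lift of $a$. As $\psi_a\to0$, the inclusion of domains on this ball tends uniformly to an isometry that matches the lifts of $\phi a$ and $a$, together with their heights.
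\end{lemma}

\begin{proof}
Let $(P;p,q)$ be a lift, and let $z$ be its midpoint, where $y_p=y_q=1/\lambda(a)$. Work in the coordinate at $p$. By Lemma \ref{lemma:defect}, on a ball of any fixed radius about $z$, the map $h$ is within $O_R(\psi(x))$ of the real translation by $\nu+u(x)$, in the $C^1$ sense. Hence $z$ lies in the image of $h$, which means that $z\in\Omega_{P^p}$. Likewise $z\in\Omega_{P^q}$. By \eqref{eq:nested}, the arc slides.

The coordinate of $z$ for the sheet $P^p$ is obtained by applying $h^{-1}$. Up to errors of size $O_R(\psi_a)$, this lowers $x_p(z)$ by $\nu+u(x)$, and preserves both $y_p(z)$ and the direction from $z$ to $p$. The same is true at $q$. So the new angle at $z$ is $\pi-O_R(\psi_a)$. All the assertions follow from \eqref{eq:lambda} and the formula for the feet.
\end{proof}

We close this section with a fact about the hyperbolic plane that will be applied to spirals.

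\begin{lemma}\label{lemma:two-constants}
For each $R\geq1$ there is $r\geq6$ with the following property. Let $\sigma_0,\dots,\sigma_{k-1}$ be consecutive sides of an ideal $(k+1)$--gon $\Pi\subset\HH^2$, and let $z\in\Pi$ be at distance at least $r$ from each of them. Let $\gamma$ be a holomorphic self-map of $\HH^2$. Suppose there is a path $\omega$ from $\sigma_6$ to $\sigma_{k-1}$ such that each $\zeta\in\omega$ satisfies $d(\zeta,\sigma_i)\leq1$ and $d(\gamma\zeta,\sigma_{i-6})\leq2$ for some $i$. Then $\gamma$ moves every point within distance $R$ of $z$ by less than $\epsilon_0$.
\end{lemma}

\begin{proof}
Use the disk model, with $z=0$. The $2$--neighborhood of each $\sigma_i$ has Euclidean diameter $O(e^{-r})$. Hence $\omega$ lies within $O(e^{-r})$ of the unit circle, and $|\gamma(\zeta)-\zeta|=O(e^{-r})$ on $\omega$. Since $z\in\Pi$, the sides $\sigma_i$ together subtend an angle of at least $\pi$. So, for large $r$, the path $\omega$ sweeps out an angle of at least $\pi/2$. Its harmonic measure, seen from the ball of radius $R$, is therefore bounded below in terms of $R$. Apply the two-constants theorem to $\gamma(\zeta)-\zeta$, which has modulus at most $2$.
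\end{proof}

\section{Bounding the length of the boundary}\label{sec:length}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
For each $\epsilon\in(0,1)$ there is a constant $C_\epsilon$ such that every quasifuchsian spanning surface $S$ of a hyperbolic knot $K$ satisfies
\[
\frac{\ell(\bdy S)}{\ell(\mu)}\ \leq\ 2\,|\chi(S)|-2(1-\epsilon)\,g(S)+C_\epsilon\,\A(K).
\]
\end{theorem}

The proof has four steps.
\begin{enumerate}
\item[\underline{Step 1}:] Discard a subset of $\cC$ of length $O(\A)$, outside which the short arcs are preserved by $\phi$.
\item[\underline{Step 2}:] Over the remaining intervals that have short arcs, build a marked arc system.
\item[\underline{Step 3}:] Show that the other intervals are short in total, because they use a large amount of area.
\item[\underline{Step 4}:] Add up the lengths.
\end{enumerate}
In this section, the constants in $O(\cdot)$ depend only on $\epsilon$.

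\subsection{Step 1: Runs}

Let $T=1+2\pi/\epsilon$. Let $r$ be given by Lemma \ref{lemma:two-constants} for the radius $1+\log(100T)$, and put $\Lambda_0=Te^r$. We will choose constants $R_1,\delta,R_2$ in that order, and finally a sufficiently small $\eta>0$. All of them depend only on $\epsilon$.

Call $x\in\cC$ \emph{good} if $\psi(x+iy)\leq\eta$ for all $y\geq1$, and \emph{bad} otherwise. By Lemma \ref{lemma:defect}\eqref{i:mean} and the weak-type maximal inequality for Poisson integrals, the set where $\sup_{y\geq1}\psi(x+iy)>t$ has measure $O(\A/t)$. Together with Harnack's inequality, this shows that any neighborhood of the bad set of fixed radius has measure $O(\A)$.

If $x_p(z)$ is good and $y_p(z)\geq1/R$, then $\psi_p(z)\leq R\eta$. Since $\eta$ is chosen last, the hypothesis on defects in Lemma \ref{lemma:packing} holds at such points, and at points a bounded distance away. We use this without further comment.

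Call an arc \emph{good} if both of its feet are good.

\begin{lemma}\label{lemma:good-arcs}
Fix $R\geq1$. If $\eta$ is small enough, the good arcs with $\lambda\leq R$ have the following properties, with bounds that depend only on $R$.
\begin{enumerate}
\item\label{i:spacing} Their lambda lengths are bounded below, and so are the distances between the feet of distinct ends.
\item\label{i:crossing} Suppose two lifts of such arcs cross. Then the four sides of the ideal quadrilateral they span have lambda lengths bounded above and below. At each vertex, the feet of the sides are a bounded distance from the foot of the diagonal.
\end{enumerate}
\end{lemma}

\begin{proof}
At the point $z$ of $pq$ with $y_p=1$, we have $y_q\geq R^{-2}$. So Lemma \ref{lemma:packing} bounds $\lambda(p,q)$ from below. If $pq'$ is another such arc, with foot within $1$ of that of $pq$, then $y_{q'}(z)\geq(eR^2)^{-1}$. Hence $\lambda(q,q')$ is bounded below, and so is the distance between the feet. This proves \eqref{i:spacing}.

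At a crossing point, one cusp of each arc has height at least $1/R$. By Lemma \ref{lemma:packing}, these two heights are bounded above. Along $pq$ we have $y_py_q=\lambda(p,q)^{-2}$, so the other two heights are bounded below. Now apply Lemma \ref{lemma:packing} to each side.
\end{proof}

Choose $R_1\geq2\Lambda_0$ so large that, for $R=2\Lambda_0$, the sides in Lemma \ref{lemma:good-arcs}\eqref{i:crossing} have $1/R_1\leq\lambda\leq R_1$, and their feet are within $R_1$ of those of the diagonals. Require also that $R_1\geq2e^r/\kappa(2\Lambda_0e^r)$. Choose $0<\delta<\log2$ with
\begin{equation}\label{eq:delta}
4\Lambda_0^2\,(1-e^{-2\delta})<R_1^{-2},
\end{equation}
and put $R_2=2R_1+20$.

Consider the good arcs with $\lambda\leq2R_1$. By Lemma \ref{lemma:short}, they slide, and their feet move backward by between $1/2$ and $7$. The feet are uniformly separated, so Harnack's inequality gives
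\begin{equation}\label{eq:total}
\sum_a\psi_a=O\Bigl(\int_\cC\psi\Bigr)=O(\A).
\end{equation}
For $\theta\in[0,1)$, define the \emph{level} of $a$ to be $\lfloor\theta+\delta^{-1}\log\lambda(a)\rfloor$. By Lemma \ref{lemma:short}, the set of $\theta$ for which $a$ and $\phi a$ have different levels has measure $O(\psi_a)$. By \eqref{eq:total}, we may fix $\theta$ so that $\phi$ changes the level of only $O(\A)$ of these arcs. Choose $\Lambda\in[\Lambda_0,2\Lambda_0]$ and $\Lambda_1\in(R_1,2R_1]$ to be values of $\lambda$ at which the level jumps. Let $\cS$ be the finite set of good arcs with $\lambda<\Lambda_1$.

Let $\cS_0\subset\cS$ consist of the arcs whose level is preserved by $\phi$, and whose feet are more than $R_1+7$ from the bad set. Then $\phi(\cS_0)\subset\cS$. Call the arcs of $\cS_0\cap\phi(\cS_0)$ \emph{stable}. Since $\phi$ is injective, all but $O(\A)$ arcs of $\cS$ are stable.

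Remove from $\cC$ the $R_2$--neighborhoods of the bad set, of the feet of the unstable arcs of $\cS$, and of one point on each circle. The components of what remains are called \emph{runs}. We have removed length $O(\A)$, so there are $O(\A)$ runs. For a run $J$, let $J^+$ be its $(R_2/2)$--neighborhood. These neighborhoods are disjoint, and consist of good points. The $\phi$--orbit of any end of $\cS$ in $J^+$ crosses all of $J^+$, at a constant level.

\subsection{Step 2: A marked arc system}

Call a run $J$ \emph{covered} if some arc of $\cS$ with $\lambda<\Lambda$ has a foot in $J^+$. For each covered run, choose one orbit crossing $J^+$ whose level is as small as possible. Mark the ends of this orbit that lie in $J$. Let $\cA$ be the set of arcs with a marked end, and let $N$ be the number of marked ends. Every arc of $\cA$ is stable and has $\lambda<\Lambda$.

\begin{lemma}[No crossings]\label{lemma:disjoint}
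The set $\cA$ is an arc system, with a marking of type $(O(1),O(\A))$.
\end{lemma}

\begin{proof}
Suppose lifts $pq$ and $p'q'$ cross, where the ends at $p$ and $p'$ are marked. They may cover the same arc. By the choice of $R_1$, all four sides of their quadrilateral belong to $\cS$. By minimality of the level,
\[
\lambda(p,q')\geq e^{-\delta}\lambda(p,q),\qquad\lambda(p',q)\geq e^{-\delta}\lambda(p',q').
\]
The Ptolemy relation \cite{penner} now gives
\begin{align*}
\lambda(p,q)\,\lambda(p',q')&=\lambda(p,q')\,\lambda(p',q)+\lambda(p,p')\,\lambda(q,q')\\
&\geq e^{-2\delta}\lambda(p,q)\,\lambda(p',q')+R_1^{-2}.
\end{align*}
This contradicts \eqref{eq:delta}. So the arcs are embedded and disjoint.

Let $n$ follow the direction of decreasing $x$ on both circles. The conditions of Definition \ref{def:marking} can fail only at an arc carrying the last marked end of a run, or at the preimage of the first marked end of a run. A turn has length at most $7$, so it contains $O(1)$ ends by Lemma \ref{lemma:good-arcs}\eqref{i:spacing}.
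\end{proof}

By Corollary \ref{cor:count},
\begin{equation}\label{eq:N}
N\leq4w+O(\A).
\end{equation}

\subsection{Step 3: Area}

Let $U\subset\cC$ be the union of the runs that are not covered. The \emph{collar} is the set of points with $x_p\in U$ and $1/T<y_p\leq1$.

\begin{lemma}[Collar lemma]\label{lemma:collar}
The collar embeds in $F$, with area $(T-1)|U|$. Its distance from $\cA$ is at least $r$.
\end{lemma}

\begin{proof}
Let $z$ be a point of the collar at $p$, with $x_p(z)$ in the run $J$. Suppose $z$ also belongs to the collar at $q\neq p$. Then $\lambda(p,q)<T<\Lambda$, and by Lemma \ref{lemma:packing}, the feet of $pq$ lie within $R_1$ of $x_p(z)$ and $x_q(z)$. So $pq\in\cS$ and $J$ is covered, a contradiction.

Next, suppose $z$ is within $r$ of a point $z'$ on a lift of an arc $a\in\cA$. One of its cusps $q$ has $y_q(z')>1/\Lambda$. If $q=p$, then $a$ has a foot within $e^r$ of $x_p(z)$, so $J$ is covered. If $q\neq p$, then $y_q(z)>e^{-r}/\Lambda$, and
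\[
\lambda(p,q)<\sqrt{Te^r\Lambda}\leq\Lambda .
\]
By Lemma \ref{lemma:packing} and the choice of $R_1$, one foot of $pq$ is within $R_1$ of $x_p(z)$, and the other is within $R_1$ of a foot of $a$. Since $a$ is stable, both are good. Again $J$ is covered, a contradiction.
\end{proof}

Apply Proposition \ref{prop:faces} to $\cA$. Lift each piece $Z$ to a chain of $|Z|$ consecutive geodesics in a domain $\Omega_P$, and let $\Pi_Z$ be their convex hull. This ideal polygon has area $\pi\wt(Z)$. Unless $Z$ is a whole disk face, $\Pi_Z$ has one additional \emph{closing side}. Chains with no common side in the boundary of a complementary region have hulls with disjoint interiors. Hence the interiors of the $\Pi_Z$ embed disjointly in $F$.

\begin{lemma}[Spiral lemma]\label{lemma:spiral}
The collar is disjoint from $\Pi_Z$ unless $Z$ is large. If $Z$ is large, their intersection has area at most $\pi|Z|/80$.
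\end{lemma}

\begin{proof}
Let $Q\subset\Pi_Z$ be the set of points at distance at least $r$ from the chain. By Lemma \ref{lemma:collar}, the collar can meet $\Pi_Z$ only in $Q$. Double $\Pi_Z$ and $Q$ across the closing side, if there is one. The $r$--neighborhood of the doubled set lies in the doubled polygon. If $|Z|<56$, that polygon has area at most $110\pi$, less than the area of a ball of radius $6$. So $Q$ is empty. In general, the isoperimetric inequality implies that taking the $r$--neighborhood multiplies area by at least $e^r$. Thus $\area(Q)\leq e^{-r}\pi|Z|\leq\pi|Z|/80$.

It remains to treat a spiral, with lifted sides $\sigma_0,\dots,\sigma_{k-1}$ in $\Omega_P$. After reversing the numbering if necessary, Proposition \ref{prop:faces}\eqref{i:spiral} gives $1\leq j\leq18$ such that $\phi^j$ takes the $i$-th side of $Z$ to the $(i+6)$-th. Consecutive sides share a cusp, so after $j$ slides they all lie in one sheet $P'\neq P$. There they again form a chain of consecutive sides. Hence a single element $\gamma\in\Gamma$ takes $P$ to $P'$, and takes the endpoints of $\sigma_{i+6}$ to those of $\sigma_i$ for every $i$. By \eqref{eq:nested}, $\gamma$ is a holomorphic self-map of $\Omega_P$. It is not the identity.

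Truncate $\sigma_6,\dots,\sigma_{k-1}$ at height $10$, and join them by horocyclic segments to form a path $\omega$. Each corner lies in a turn, so these segments have length less than $1$. Apply Lemma \ref{lemma:short} $j$ times. For small $\eta$, it shows that $\gamma$ maps the truncated $\sigma_i$ into the $1$--neighborhood of $\sigma_{i-6}$. Since $\gamma$ does not increase distances, $\omega$ satisfies the hypothesis of Lemma \ref{lemma:two-constants}.

Suppose that a point $z\in Q$ lies in the collar at $p$. By the choice of $r$, the map $\gamma$ moves each point within $1+\log(100T)$ of $z$ by less than $\epsilon_0$. This includes the unit ball about the point with coordinate $x_p(z)+100i$. The defect at that point is at most $\eta$. So Lemma \ref{lemma:separation}\eqref{i:rigid} gives $\gamma=1$, a contradiction.
\end{proof}

By Proposition \ref{prop:faces}\eqref{i:weight} and Lemma \ref{lemma:spiral}, the part of $\bigcup\Pi_Z$ outside the collar has area at least $\pi N-O(\A)$. Since $F$ has area $4\pi|\chi(S)|$ and $T-1=2\pi/\epsilon$, we conclude that
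\begin{equation}\label{eq:U}
2\,|U|\leq\epsilon\,\bigl(4|\chi(S)|-N\bigr)+O(\A).
\end{equation}

\subsection{Step 4: Adding up}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Define a density on $\cC$ by
\[
\rho(x)=\frac{\nu-u(x)}{\nu^2}.
\]
By Lemma \ref{lemma:defect}, we have $0<\rho<2$ and $\int_\cC\rho=2L/\nu$.

Consider a turn that starts at the foot $x$ of an arc $a\in\cA$. By Lemma \ref{lemma:short}, its length is $\nu+u(x)+O(\psi_a)$. By Lemma \ref{lemma:defect}, $u$ varies by $O(\psi_a)$ along it. So the integral of $\rho$ over this turn is
\[
1-\frac{u(x)^2}{\nu^2}+O(\psi_a)\ \leq\ 1+O(\psi_a).
\]
The turns fill each covered run, apart from a length of at most $14$. Thus $U$ and the turns cover $\cC$, apart from a length of $O(\A)$. Using \eqref{eq:total}, then \eqref{eq:U}, and then \eqref{eq:N}, we obtain
\begin{align*}
\frac{2L}{\nu}\ &\leq\ N+2|U|+O(\A)\\
&\leq\ (1-\epsilon)N+4\epsilon\,|\chi(S)|+O(\A)\\
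&\leq\ 4\,|\chi(S)|-4(1-\epsilon)\,g(S)+O(\A).
\end{align*}
Since $\nu\leq\ell(\mu)$, the theorem follows.
\end{proof}

\section{Applications}\label{sec:applications}

We now apply Theorems \ref{thm:slopes} and \ref{thm:main} to the state surfaces of an adequate diagram $D$ with $c$ crossings. Their boundary slopes differ by $2c$; see \cite{fkp:slopes}. Since $\chi(S_A)=v_A-c$ and $\chi(S_B)=v_B-c$, we have, for a non-trivial knot other than a $(2,q)$ torus knot,
\begin{equation}\label{eq:states}
|b(S_A)-b(S_B)|=2c,\qquad|\chi(S_A)|+|\chi(S_B)|=c-2+2g_T .
\end{equation}

\subsection{Cusp volume bounds}

\begin{theorem}\label{thm:adequate}
Let $D$ be an adequate diagram of a hyperbolic knot $K$ with $\beta_K\beta'_K\neq 0$. Then $C_\epsilon\,\A(K)\geq(1-\epsilon)\,G(D)-2g_T+2$ for each $\epsilon\in(0,1)$.
\end{theorem}

\begin{proof}
An adequate diagram has no nugatory crossings, so $D$ is prime by \cite[Corollary 3.21]{fkp:guts}. For a prime $A$--adequate diagram of a hyperbolic link, $S_A$ is quasifuchsian whenever $\beta'_K\neq0$, and likewise for $S_B$ \cite{fkp:qsf}. The triangle inequality on the cusp torus gives
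\begin{equation}\label{eq:triangle}
2c\,\ell(\mu)\leq\ell(\bdy S_A)+\ell(\bdy S_B).
\end{equation}
By Theorem \ref{thm:main} and \eqref{eq:states},
\[
2c\ \leq\ 2(c-2+2g_T)-2(1-\epsilon)\,G(D)+2C_\epsilon\,\A(K).\qedhere
\]
\end{proof}

\begin{remark}\label{rem:sharp}
Twist knots have bounded volume, hence bounded cusp area, while $g_T=0$ and $c\to\infty$. By \eqref{eq:states} and \eqref{eq:triangle}, the term $2|\chi(S)|$ in Theorem \ref{thm:main} cannot be replaced by a smaller multiple of $|\chi(S)|$.
\end{remark}

\begin{theorem}\label{thm:two-sided}
There is a universal constant $C$ such that, if a hyperbolic knot $K$ has an adequate diagram satisfying the two-edge loop condition, then
\[
C^{-1}(\beta_K+\beta'_K)\ \leq\ \A(K)\ \leq\ 2\vol(S^3\smallsetminus K)\ \leq\ C\,(\beta_K+\beta'_K).
\]
In particular, the cusp densities of these knots are bounded away from zero. If $\beta_K+\beta'_K>36\,C$, then every non-trivial surgery on $K$ is hyperbolic.
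\end{theorem}

\begin{proof}
As above, the diagram $D$ is prime. Suppose $\GG'_A$ is a tree, and consider a state circle that is a leaf. All of its crossings lie in one twist region, two of whose ends are then joined by an arc with no crossings. By primeness, $D$ is the standard diagram of a $(2,q)$ torus knot, which is not hyperbolic. Thus $\beta'_K\neq0$, and similarly $\beta_K\neq0$.

Let $t=t(D)$. A twist region with $k$ crossings loses $k-1$ edges in exactly one of the two reduced graphs, and no other edges are lost. So the reduced graphs have $c+t$ edges in total, and
\[
\beta_K+\beta'_K=2-v_A-v_B+c+t=t+2g_T .
\]
Each of the $c-t$ bigons is a state circle in one of the two states, and each state has at least one other circle. Hence $v_A+v_B\geq c-t+2$, which says that $2g_T\leq t$. It follows that $t\leq\beta_K+\beta'_K\leq2t$.

For a prime diagram with the two-edge loop condition, the correction terms in \eqref{eq:guts} vanish \cite[Corollary 5.19]{fkp:guts}. So $G(D)=t+2g_T-2$. Theorem \ref{thm:adequate}, with $\epsilon=1/4$, gives
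\[
C_{1/4}\,\A(K)\ \geq\ \tfrac34\,t-\tfrac12\,g_T+\tfrac12\ \geq\ \tfrac12\,t\ \geq\ \tfrac14\,(\beta_K+\beta'_K).
\]
In the other direction, the cusp has volume $\A(K)/2$. By the estimate of Agol and D.~Thurston \cite[Appendix]{lackenby:volume}, $\vol(S^3\smallsetminus K)\leq10v_3(t-1)$, where $v_3$ is the volume of a regular ideal tetrahedron.

Finally, every non-meridional slope has length at least $\A(K)/\ell(\mu)\geq\A(K)/6$. If this exceeds $6$, the filling is hyperbolic, by the $6$--theorem \cite{agol,lackenby:word} and geometrization.
\end{proof}

\subsection{Reducible surgeries}

\begin{corollary}\label{cor:cabling}
The Cabling Conjecture holds for every knot with an adequate diagram $D$ such that $G(D)\geq 2g_T+C_0$.
\end{corollary}

\begin{proof}
The conjecture holds for satellite knots \cite{scharlemann}, so we may assume that $K$ is hyperbolic. A reducing slope $r$ must be an integer \cite{gordon-luecke}. By Theorem \ref{thm:slopes} and \eqref{eq:states},
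\[
2c\ \leq\ |r-b(S_A)|+|r-b(S_B)|\ \leq\ 2(c-2+2g_T)-2G(D)+2C_0 .
\]
Thus $G(D)\leq2g_T+C_0-2$, contrary to the hypothesis.
\end{proof}

The same computation excludes integral toroidal surgeries on the hyperbolic knots in this class. It applies even when a state surface is a fiber.

\section{Discussion and questions}\label{sec:questions}

We have not estimated the constants $C_0$ and $C_\epsilon$. Our results also leave three larger issues open.

First, the Cabling Conjecture for all semi-adequate knots is not settled here, even for adequate knots. Our argument needs two surfaces, and gives no information when their guts are small compared with the Turaev genus.

\begin{question}
Let $K$ be a hyperbolic knot with an adequate diagram for which $G(D)<2g_T+C_0$. Can $K$ have a reducible surgery?
\end{question}

Second, for a general adequate diagram, Theorem \ref{thm:adequate} inherits the correction terms of \eqref{eq:guts}. However, all but $O(\A)$ of the arcs in Section \ref{sec:length} slide any prescribed number of times, with a constant depending on that number. Product disks that do not belong to long chains should therefore be irrelevant.

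\begin{question}
Is there a universal $C$ such that $\beta_K+\beta'_K\leq C\,(\A(K)+g_T)$ for every hyperbolic adequate knot?
\end{question}

Third, a fiber has no domain of discontinuity, so Section \ref{sec:domains} does not apply to it.

\begin{question}
Does Theorem \ref{thm:main} hold when $S$ is a fiber? A positive answer would remove the hypothesis $\beta_K\beta'_K\neq0$ from Theorem \ref{thm:adequate}.
\end{question}

\end{document}
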